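\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\p}{\partial}
\newcommand{\VFA}{\operatorname{VF_{alg}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
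\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Generators on Danilov-Gizatullin surfaces]
{Locally nilpotent generators of the vector fields on Danilov-Gizatullin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

{\renewcommand{\thefootnote}{}\footnotetext{2020
\textit{Mathematics Subject Classification.} Primary: 32M17, 14R20.
Secondary: 17B66, 32M25.}}

\begin{abstract}
Donzelli proved that the Lie algebra of algebraic vector fields on a Danilov-Gizatullin surface $V_n$ is generated by complete fields. For $n\geq 3$ we show that any two locally nilpotent fields with different kernels and no common zero already generate it, and that every nonzero field forms a generating pair with some locally nilpotent one. On an arbitrary smooth flexible affine surface three complete fields suffice. They can be taken locally nilpotent exactly when the canonical class is not torsion, and an example shows that three locally nilpotent fields may be necessary.
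\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The density property and its generators}

Let $X$ be a smooth complex affine variety and $\VFA(X)$ the Lie algebra of its algebraic vector fields. A field is complete if its flow is defined for all complex times. The following notion, due to Varolin \cite{V}, comes from the work of Anders\'en and Lempert \cite{AL} on the automorphisms of $\C^n$.

\begin{definition}
$X$ has the algebraic density property if complete fields generate the Lie algebra $\VFA(X)$.
\end{definition}

The flows of any system of complete generators can be used to approximate holomorphic automorphisms, so one wants the generators to be few and simple. Andrist found three complete generators for $\C^n$ \cite{A2} and six for the smooth Danielewski surfaces $xy=p(z)$ \cite{A3}. Jiang and Chen found three for semisimple groups \cite{JC}. If completeness is not required, two fields suffice on $\C^n$ \cite{Be}.

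The simplest complete fields are the locally nilpotent derivations (LNDs), whose flows are the algebraic $\C_+$-actions. Andrist and Arzhantsev \cite{AA} showed that two LNDs generate the divergence-free fields on $\C^2$. On all the varieties just mentioned the LNDs preserve a volume form, and so they cannot generate $\VFA(X)$.

\begin{definition}
Two nonzero LNDs are equivalent if they have the same kernel. The variety $X$ is flexible if the LNDs span all its tangent spaces.
\end{definition}

The flows of all LNDs generate a group $\SAut(X)$. If $X$ is flexible and $\dim X\geq 2$, this group is $k$-transitive for every $k$ \cite[Theorem 0.1]{AFKKZ}.

\subsection*{Danilov-Gizatullin surfaces and flexible surfaces}

Remove from a Hirzebruch surface an ample section of self-intersection $n\geq 2$. The resulting affine surface $V_n$ depends only on $n$ \cite{DG}, and it is flexible. Donzelli \cite{Do} proved that $V_n$ has the algebraic density property. His proof uses infinitely many complete fields, many of them with transcendental flows. Andrist, Kutzschebauch and Poloni \cite{AKP} later treated Gizatullin surfaces with four boundary components, and Andrist \cite{A1} obtained the holomorphic density property for those with a reduced degenerate fiber.

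Our main result (Theorem \ref{main}) determines all the sets of LNDs that generate $\VFA(V_n)$.

\begin{quote}\itshape
For $n\geq 3$, a set of nonzero LNDs generates $\VFA(V_n)$ if and only if its members have no common zero and are not all equivalent.
\end{quote}

For instance, the two LNDs $\delta,\delta'$ that appear in \cite{Do} are generators by themselves. Two is the least possible number, and the statement fails for $n=2$. As a consequence, Anders\'en-Lempert approximation on $V_n$, $n\geq 3$, can be carried out with algebraic automorphisms (Remark \ref{approx}). Up to a finite \'etale quotient, the same criterion holds on every smooth affine surface whose canonical class is not torsion (Theorem \ref{general}).

We then let one generator be arbitrary (Theorem \ref{partner}). On $V_n$, $n\geq3$, every nonzero algebraic vector field forms a generating pair with some LND. Every smooth flexible affine surface has three complete generators, and two if it carries a fixed point free $\C_+$-action, as do all the $V_n$ and the smooth Danielewski surfaces. These generators can be taken to be LNDs exactly when the canonical class is not torsion.

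It is natural to expect that two LNDs suffice whenever LNDs generate. This is false: the bound three is attained (Theorem \ref{three}). We do not know whether two complete fields suffice on every flexible surface.

\subsection*{Sketch of the proof of Theorem \ref{main}}

As in the method of Kaliman and Kutzschebauch \cite{KK}, we look for a module structure in the Lie algebra $L$ generated by the given fields. First, $L$ realizes all jets of vector fields. Otherwise, by the argument behind Cartan's classification of primitive Lie algebras (see \cite{SS}), there would be an invariant foliation, a flat connection on the canonical bundle, or a transitive action of $SL_3$. We exclude each of these.

Next we use an idea of Razmyslov \cite{R1, R2}, who recovered the functions on a variety from its vector fields by means of a multilinear polynomial (see also \cite{Po}). It shows that the ring $R=\{f: fL\subset L\}$ has transcendence degree two. Two inequivalent LNDs then force $V_n\to\Spec R$ to be finite. This map is \'etale, and the topology of $V_n$ shows that its degree is one.

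\section{Fibrations and jets}

From now on $X$ is a smooth irreducible affine surface, $A=\C[X]$, and $K_X$ is the canonical bundle. We write $\Lie(\cN)$ for the Lie algebra generated by a set $\cN$, and $\fn$ for the linear span of all LNDs. The space $\fn$ is a Lie algebra, because $[\delta,\eta]$ is a coefficient of the polynomial $\exp(t\ad\delta)\eta$, whose values are LNDs.

We begin with some known facts.

\begin{lemma}\label{fib}
Let $\delta,\eta$ be inequivalent nonzero LNDs on $X$.
\begin{enumerate}
\item $\ker\delta=\C[x]$ and $\ker\eta=\C[y]$ for some $x,y\in A$. Every $\delta$-invariant irreducible curve lies in a fiber of $x$ and is isomorphic to $\C$.
\item $A$ is finite over $\C[x,y]$.
\item $X$ is rational, $H^1(X,\C)=0$, and $c_1:\Pic X\to H^2(X,\Z)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\ker\delta$ is algebraically closed in $A$ and defines a smooth affine curve \cite{Fr}. A general $\eta$-orbit dominates this curve, so it is a line. Choose $s\in A$ with $\delta s=a(x)\neq 0$. Then $A[1/a]=\C[x,1/a][s]$, so invariant irreducible curves lie in fibers. The fiber components of an $\mathbb A^1$-fibration on a smooth affine surface are disjoint lines \cite{Mi}. This proves (1).

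Since $y$ has positive degree in $s$, every $f\in A$ is integral over $\C(x)[y]$, and likewise over $\C(y)[x]$. The minimal polynomial of $f$ over $\C(x,y)$ therefore has coefficients in $\C(x)[y]\cap\C(y)[x]=\C[x,y]$. This proves (2).

Finally, $\C(X)=\C(x,s)$, and a unit of $A$ is killed by $\delta$ and $\eta$, hence constant. So the boundary components of a normal crossings completion $\bar X$ are independent in $\Pic\bar X=H^2(\bar X,\Z)$. The cohomology sequence of $(\bar X,X)$ gives (3).
\end{proof}

\begin{definition}
A Lie subalgebra $L\subset\VFA(X)$ is transitive if it spans every tangent space. It is dense at $p$ if for every $k$ the space $j^k_pL$ of its $k$-jets at $p$ contains all $k$-jets of vector fields.
\end{definition}

If $\phi_t$ is the local flow of $\theta\in L$, then
\begin{align}\label{flow}
j^k_p(\phi_t^*\zeta)\in j^k_pL\qquad\text{for all }\zeta\in L,
\end{align}
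since the derivatives of the left side at $t=0$ are the jets of $(\ad\theta)^m\zeta$. So the local flows of $L$ carry the spaces $j^k_pL$ to one another. In particular the closed set where $L$ does not span the tangent space is $L$-invariant, and so are its irreducible components. If $L$ is transitive, compositions of its local flows join any two points.

Let $W_j$ be the space of homogeneous fields of degree $j+1$ on $\C^2$, so that $W_0=\mathfrak{gl}_2$. Let $\epsilon=z_1\p_1+z_2\p_2$. For $j\geq0$ we have $W_j=S_j\oplus P_j$, where $S_j$ consists of the divergence-free fields and $P_j$ of the polynomial multiples of $\epsilon$. These are non-isomorphic irreducible $\mathfrak{sl}_2$-modules. The brackets $[z_1^2\p_1,z_1^j\p_2]$ and $[z_1z_2\p_1,z_1^j\p_2]$ show that $W_{-1},W_0,W_1$ generate $\bigoplus W_j$.

The leading terms at $p$ of the elements of $L$ form a graded subalgebra $\bigoplus\fg_j\subset\bigoplus W_j$. Hence $L$ is dense at $p$ as soon as it realizes all $2$-jets there. This is a Zariski open condition on $p$.

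\begin{lemma}\label{trans}
Let $\cN$ be a set of nonzero LNDs which have no common zero and are not all equivalent. Then $\Lie(\cN)$ is transitive, and so is the group generated by the flows of $\cN$.
\end{lemma}

\begin{proof}
Two inequivalent LNDs are independent at a general point. By Lemma \ref{fib} they have no common invariant curve, and by hypothesis $\cN$ has no invariant point. So $\Lie(\cN)$ is transitive. The orbits of a group generated by algebraic $\C_+$-actions are locally closed \cite[Proposition 1.3]{AFKKZ}. Since $\Lie(\cN)$ is tangent to them, they are open, and there is only one.
\end{proof}

\section{Construction of a ring of multipliers}

For a Lie subalgebra $L\subset\VFA(X)$ put
\[
R(L)=\{f\in A: fL\subset L\}.
\]
This is a subalgebra of $A$. It is stable under $L$, since $\theta(f)\zeta=[\theta,f\zeta]-f[\theta,\zeta]$. The next lemma, including the use of the Killing form, goes back to Razmyslov \cite{R2}. We prove the case that we need.

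\begin{lemma}\label{raz}
There is a multilinear noncommutative polynomial $\Phi$ with the following properties. Its variables are partitioned into groups of eight, it is alternating in each group, and it does not vanish identically on $\ad\mathfrak{sl}_3\subset\End(\mathfrak{sl}_3)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the Killing form, and let $e=(e_1,\dots,e_8)$ be a basis of $\mathfrak{su}_3$ orthonormal for $-\kappa$. The operators $a_i=\ad e_i$ are real skew-symmetric matrices. All substitutions below are made through $\ad$.

Choose linear forms $\lambda_i$ on $\End(\mathfrak{sl}_3)$ dual to the $a_i$. Then
\[
\sum_\sigma\sgn(\sigma)\,\lambda_1(a_{\sigma 1})\cdots\lambda_8(a_{\sigma 8})\,\mathrm{Id}=\mathrm{Id}.
\]
Each map $a\mapsto\lambda_i(a)\mathrm{Id}$ is a sum of maps $a\mapsto bab'$, and by Burnside's theorem $b,b'$ are polynomials in the $a_j$. Expanding, we find a multilinear polynomial
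\[
f(x;y)=\sum_\sigma\sgn(\sigma)\,m_0x_{\sigma1}m_1\cdots x_{\sigma8}m_8,
\]
with $m_i$ words in $y_1,\dots,y_r$, which is nonzero when $x=e$ and the $y_j$ are suitable basis vectors.

Let $f^*$ be $f$ read backwards, and put $h=f^*(x';y')f(x;y)$. Set $x=x'=e$, and sum over all substitutions of basis vectors for $y_j=y'_j$. The result is $\pm\sum_y f(e;y)^Tf(e;y)$, which is nonzero because the matrices are real.

It remains to replace each of the $r$ summations by two alternating groups. Let $u,w$ be new variables. Since $h$ is alternating in $x$, so is
\[
\sum_{i=1}^8 h\big|_{x_i\mapsto[u,[w,x_i]]},
\]
and on $\mathfrak{sl}_3$ this polynomial equals $\operatorname{tr}(\ad u\ad w)h=\kappa(u,w)h$. Apply this operation with seven pairs $(u_2,w_2),\dots,(u_8,w_8)$. Rename $y_1,y_1'$ as $u_1,w_1$, and alternate over the $u_i$ and over the $w_i$. When both new groups are set equal to $e$, the value is $-7!\sum_i h|_{y_1=y_1'=e_i}$. Treating the other pairs $y_j,y_j'$ in the same way gives $\Phi$.
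\end{proof}

\begin{proposition}\label{mult}
If $L$ is dense at some point, then $R(L)$ has transcendence degree two.
\end{proposition}

\begin{proof}
For a tuple $\theta=(\theta_i)$ of vector fields, consider the differential operator $T_\theta=\Phi(\ad\theta_1,\ad\theta_2,\dots)$ acting on vector fields. We claim that it is linear over functions.

In local coordinates at a point $q$, give the field $z^\alpha\p_i$ the weight $|\alpha|-1$. Weights add under brackets. Two monomial fields have weight $-1$ and four have weight $0$, so any eight distinct ones have total weight at least $0$. Expand all the fields into monomials and use alternation. We find that $T_\theta\zeta$ vanishes at $q$ whenever $\zeta$ does, which proves the claim.

On $\C^2$ the projective vector fields form a copy of $\mathfrak{sl}_3$, so some $T_\theta$ is nonzero at a point $q\neq0$. By interpolation we can keep high jets of the $\theta_i$ at $q$ and make them vanish to high order at $0$. Then $T_\theta$ vanishes at $0$, to finite order. If $L$ is dense at $p$, we can copy high jets of these fields at $0$ to jets of elements of $L$ at $p$. We obtain a nonzero endomorphism $T$ of the tangent bundle with $T(p)=0$ and $TL\subset L$.

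Let $\cE$ be the algebra of all endomorphisms of the tangent bundle that preserve $L$. It is stable under commutators with $\ad L$. Let $U$ be the nonempty Zariski open set where $L$ is dense and $T\neq0$. For $q\in U$, the algebra of values $\cE(q)$ is a Lie ideal of $\End(T_qX)$ containing the identity. So it is $\C$ or $\End(T_qX)$.

If $\cE(q)=\C$ for all $q\in U$, then $T$ is a nonconstant element of $R(L)$. Otherwise $\cE(q)=\End(T_qX)$ for some $q\in U$. This algebra is simple, so the ideal of $\cE$ generated by $T$ contains elements $T_1,T_2$ with $[T_1,T_2]^2(q)\neq0$. The square of a traceless $2\times2$ matrix is scalar. Thus $[T_1,T_2]^2$ is a nonzero element of $R(L)$ that vanishes at $p$.

In both cases $R(L)$ contains a nonconstant function $f$. Take $q\in U$ with $df(q)\neq0$. For a field $\theta\in L$ vanishing at $q$ and having a suitable linear part, $df$ and $d(\theta f)$ are independent at $q$. Since $\theta f\in R(L)$, we are done.
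\end{proof}

\begin{corollary}\label{kernel}
If $L$ is dense at some point and $\delta\in L$ is an LND, then $R(L)\cap\ker\delta$ contains a nonconstant function.
\end{corollary}

\begin{proof}
The field $\delta$ restricts to an LND of $R(L)$, and a domain has transcendence degree at most one over the kernel of an LND \cite{Fr}.
\end{proof}

For an \'etale map $\pi:X\to Y$ we write $\pi^*\VFA(Y)$ for the Lie algebra of the lifts of the vector fields on $Y$.

\begin{proposition}\label{descent}
Suppose that $L$ is transitive and that $A$ is finite over $R=R(L)$. Then $Y=\Spec R$ is a smooth surface, $\pi:X\to Y$ is finite \'etale, and $L=\pi^*\VFA(Y)$.
\end{proposition}

\begin{proof}
The ring $R$ is finitely generated by the Artin-Tate lemma, and the fields in $L$ descend to $Y$. Their local flows commute with $\pi$ and preserve the singular locus of $Y$. The preimage of this locus is a proper closed $L$-invariant subset, hence empty. As $\pi$ is surjective, $Y$ is smooth. The ramification locus is empty for the same reason. Now $L$ is an $R$-submodule of $\VFA(Y)$ that spans every tangent space, and Nakayama's lemma applies.
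\end{proof}

\section{Generating sets of locally nilpotent fields}

Put $b=n-1$. By \cite{Do}, $V_n$ is the quotient of the threefold $a_1a_4-a_2^ba_3=1$ by the free $\C^*$-action with weights $(-1,1,-b,1)$, and the fields
\begin{align}\label{explicit}
\delta=ba_2^{b-1}a_3\frac{\p}{\p a_1}+a_4\frac{\p}{\p a_2},\qquad
\delta'=a_1^b\frac{\p}{\p a_3}+a_1^{b-1}a_2^b\frac{\p}{\p a_4}
\end{align}
descend to LNDs on $V_n$.

\begin{theorem}\label{main}
Let $n\geq3$. A set of nonzero LNDs on $V_n$ generates the Lie algebra $\VFA(V_n)$ if and only if its members have no common zero and are not all equivalent. In particular, the two fields \eqref{explicit} generate $\VFA(V_n)$.
\end{theorem}

We deduce this from a statement about arbitrary surfaces.

\begin{theorem}\label{general}
Let $X$ be a smooth affine surface such that $K_X$ is not torsion in $\Pic X$. Let $\cN$ be a set of nonzero LNDs which have no common zero and are not all equivalent. Then $\Lie(\cN)=\pi^*\VFA(Y)$ for some finite \'etale map $\pi:X\to Y$. Moreover, $\Lie(\cN)=\VFA(X)$ if and only if the group $H$ generated by the flows of $\cN$ is $2$-transitive, and then $H$ is $k$-transitive for all $k$.
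\end{theorem}

In the next three statements $\cN$ and $H$ are as in Theorem \ref{general} and $L=\Lie(\cN)$, but a hypothesis on $K_X$ is made only where stated. Both $L$ and $H$ are transitive by Lemma \ref{trans}.

\begin{lemma}\label{flat}
Suppose that $L'\subset\VFA(X)$ is a transitive subalgebra whose elements have traceless linear part at each of their zeros. Then $K_X$ is torsion.
\end{lemma}

\begin{proof}
For a local section $\omega$ of $K_X$ and $v\in T_pX$, define $\nabla_v\omega$ as the value at $p$ of the Lie derivative of $\omega$ along any $\theta\in L'$ with $\theta(p)=v$. By hypothesis this does not depend on $\theta$. We get a holomorphic connection, which is flat because the Lie derivative is a representation of $L'$. So $c_1(K_X)$ is torsion, and Lemma \ref{fib}(3) applies.
\end{proof}

\begin{lemma}\label{fol}
If $H$ preserves an algebraic line subbundle $\cF\subset TX$, then $K_X$ is trivial.
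\end{lemma}

\begin{proof}
For $\theta\in L$ let $\bar\theta$ be the induced section of $TX/\cF$. Locally $\cF=\ker dz$, and invariance means that $\theta(z)$ is a function of $z$. So the ratios $\bar\theta/\bar\zeta$ are rational first integrals of $\cF$.

Suppose that all these ratios are constant. By transitivity $\bar\delta$ has no zeros for some $\delta\in\cN$. The local forms $dz/\delta(z)$ glue to a closed regular form. By Lemma \ref{fib}(3) and the algebraic de Rham theorem, this form equals $ds$ for some $s\in A$. Then $\delta s=1$, so $A=(\ker\delta)[s]$ and $X\cong\C^2$.

Otherwise the rational first integrals form a field of transcendence degree one, algebraically closed in $\C(X)$. By L\"uroth's theorem it is $\C(v)$ for some $v$, and $H$ acts on it. As $H$ is transitive on $X$, the map $v:X\to\PP^1$ is a smooth morphism whose nonempty fibers are irreducible and mutually isomorphic. Some $\delta\in\cN$ acts nontrivially on $\PP^1$, and we can choose $v$ with $\delta v=1$. If $v$ omits $\infty$, then again $X\cong\C^2$.

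In the remaining case $v^{-1}(\infty)$ is a $\delta$-invariant curve, so all fibers are lines by Lemma \ref{fib}(1). The flow of $\delta$ trivializes $v$ over $\C$, and by homogeneity $v$ is locally trivial. Hence $X$ is a torsor under a line bundle $\cO(-m)$. Its class $c\in H^1(\PP^1,\cO(-m))$ is nonzero, because $X$ contains no complete curve.

The image of $H$ in $PGL_2$ is generated by unipotent one-parameter groups without a common fixed point, so it is all of $PGL_2$. Thus the line $\C c$ is $SL_2$-stable. But $H^1(\PP^1,\cO(-m))$ is an irreducible module of dimension $m-1$. Therefore $m=2$, and $K_X=v^*\cO(m-2)$ is trivial.
\end{proof}

\begin{proposition}\label{dense}
If $K_X$ is not torsion, then $L$ is dense at every point.
\end{proposition}

\begin{proof}
By \eqref{flow}, the algebra $\bigoplus\fg_j$ of leading terms is the same at all points, up to a linear change of coordinates. We have $\fg_{-1}=W_{-1}$, and $\fg_0\not\subset\mathfrak{sl}_2$ by Lemma \ref{flat}. We first show that
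\begin{align}\label{star}
\epsilon\in\fg_0\quad\Longrightarrow\quad\fg_1\not\subset S_1.
\end{align}
A field of $L$ with leading term $\epsilon$ at $p$ has no resonances, so it equals $\epsilon$ in suitable formal coordinates. In these coordinates the formal closure of $L$ is $\prod\fg_j$. Suppose that $\fg_1\subset S_1$. Taking partial derivatives gives $\fg_j\subset S_j$ for all $j\geq1$. So the fields of $L$ have constant divergence in these coordinates, and those of $[L,L]$ have divergence zero. Also $[L,L]$ spans $T_pX$, since $[\p_i,\epsilon]=\p_i$. This holds at every $p$, contradicting Lemma \ref{flat} for $L'=[L,L]$. So \eqref{star} holds.

The equality $\fg_0=\C\epsilon$ would force $\fg_1=0$, against \eqref{star}. So $\fg_0$ contains a non-scalar matrix and has at most two invariant lines. Suppose that it has at least one. As $p$ varies, the spaces $\fg_0$ form an algebraic subbundle of $\End(TX)$, and their invariant lines form a closed subvariety of $\PP(TX)$. By homogeneity this subvariety is finite \'etale over $X$. Let $X'$ be one of its components. The $\C_+$-actions of $\cN$ lift to the affine surface $X'$ and preserve its tautological line field. By Lemma \ref{fol} the bundle $K_{X'}$ is trivial. Taking the norm shows that $K_X$ is torsion, a contradiction.

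Hence $\fg_0$ is irreducible. It then contains $\mathfrak{sl}_2$, so $\fg_0=\mathfrak{gl}_2$. By \eqref{star}, $\fg_1$ is $P_1$ or $W_1$.

Suppose that $\fg_1=P_1$. Each of $z_1^3\p_2\in S_2$ and $z_1^2\epsilon\in P_2$ has a partial derivative outside $P_1$. So $\fg_2=0$, all higher $\fg_j$ vanish, and $L$ is the projective algebra $W_{-1}\oplus W_0\oplus P_1\cong\mathfrak{sl}_3$. By Palais' theorem \cite{Pa}, a finite-dimensional Lie algebra generated by complete fields integrates to an action of the simply connected group. Thus $SL_3$ acts transitively on $X$ with parabolic stabilizers, and $X$ is compact. This is absurd, so $\fg_1=W_1$ and $L$ is dense.
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{general}}
Take two inequivalent members of $\cN$, with kernels $\C[x]$ and $\C[y]$. By Proposition \ref{dense} and Corollary \ref{kernel}, both $x$ and $y$ are integral over $R(L)$. By Lemma \ref{fib}(2), $A$ is finite over $R(L)$, and Proposition \ref{descent} provides $\pi$.

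The group $H$ permutes the fibers of $\pi$, so $2$-transitivity forces $\deg\pi=1$. Conversely, if $L=\VFA(X)$, then $L$ spans every tangent space of the variety of $k$-tuples of distinct points. As in Lemma \ref{trans}, $H$ is transitive on that variety. \qed

\subsection*{Conclusion of the proof of Theorem \ref{main}}
The conditions are necessary, because the fields vanishing at a given point, and the fields killing a given nonconstant function, form proper subalgebras.

For the converse, note that the ruling restricts to a bundle of affine lines $v:V_n\to\PP^1$, which is a homotopy equivalence. By adjunction, the canonical class of the Hirzebruch surface is $-2S+(n-2)F$, where $S$ is the removed section and $F$ is a fiber. So $K_{V_n}=v^*\cO(n-2)$. For $n\geq3$ its Chern class spans $H^2(V_n,\C)$, and Theorem \ref{general} applies.

Since $\chi(V_n)=2$, the degree of $\pi$ is $1$ or $2$. If it were $2$, then $Y$ would be the quotient by a free involution, and $\chi(Y)=1$. But an involution fixes $c_1(K_{V_n})$, so it acts trivially on $H^*(V_n,\C)$, which gives $\chi(Y)=2$. Thus $\deg\pi=1$.

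It remains to check the fields \eqref{explicit}. They are inequivalent, since $a_1a_2$ is killed by $\delta'$ and not by $\delta$. Where $a_4\neq0$ we have $\delta(a_2/a_4)=1$. Where $a_4=0$ we have $a_2a_3\neq0$, so $\delta$ is a nonzero multiple of $\p/\p a_1$ and is not tangent to the $\C^*$-orbit. Hence $\delta$ has no zeros on $V_n$. (This last argument also works for $n=2$.) \qed

\medskip

Suppose that $X$ is flexible and that $\omega$ trivializes $K_X^{\otimes m}$. We then define the divergence using local $m$-th roots of $\omega$. Units are constant, so $\omega$ is unique up to a scalar and every algebraic $\C_+$-action preserves it. Thus all LNDs have divergence zero. This applies to $V_2$.

\begin{corollary}\label{span}
One has $\fn=\VFA(X)$ if and only if $X$ is flexible and $K_X$ is not torsion.
\end{corollary}

\begin{proof}
Necessity follows from the preceding paragraph. For sufficiency, apply Theorem \ref{general} to the set of all nonzero LNDs, using that $\SAut(X)$ is $2$-transitive.
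\end{proof}

\begin{remark}\label{approx}
If some complete fields generate a dense subalgebra of the holomorphic vector fields on a Stein manifold, then compositions of their flows approximate, uniformly on compact sets, every automorphism joined to the identity by a $C^1$ path. This is a form of the Anders\'en-Lempert theorem (see \cite[Chapter 4]{Fo}, \cite{A3}). So on $V_n$, $n\geq3$, every such holomorphic automorphism is a limit of algebraic automorphisms composed from the two $\C_+$-actions \eqref{explicit}. On $\C^2$ approximation by algebraic automorphisms fails in general, since their Jacobians are constant.
\end{remark}

\section{Completing a vector field to a generating set}

In this section $X$ is flexible. We call $\xi\in\VFA(X)$ \emph{admissible} if $\xi\neq0$ and, in case $K_X$ is torsion, $\dv\xi$ is not constant. The fields of constant divergence form a proper subalgebra containing all LNDs, so this condition cannot be omitted below. A \emph{conjugate} of a field is its image under an element of $\SAut(X)$.

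\begin{theorem}\label{partner}
Let $X$ be a smooth flexible affine surface, $\xi$ an admissible field and $\delta$ a nonzero LND. Then $\VFA(X)$ is generated by $\xi$ and two conjugates of $\delta$. If $\delta$ has no zeros, one conjugate suffices.
\end{theorem}

\begin{corollary}\label{count}
The Lie algebra $\VFA(X)$ is generated by three complete fields, and by two if $X$ has a fixed point free algebraic $\C_+$-action. If $K_X$ is not torsion, these fields can be taken to be LNDs. On $V_n$, $n\geq 3$, every nonzero algebraic vector field forms a generating pair with some LND.
\end{corollary}

\begin{proof}
If $K_X$ is not torsion, every nonzero field is admissible, and we may take $\xi=\delta$. Otherwise take $\xi=xs\delta$, where $\ker\delta=\C[x]$ and $\delta s=a(x)\neq0$. This field is complete because it is affine linear on each orbit of $\delta$, and its divergence is $xa(x)$. For $V_n$ use the field $\delta$ of \eqref{explicit}.
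\end{proof}

Fix an LND $\eta$ inequivalent to $\delta$, and write $\ker\delta=\C[x]$, $\ker\eta=\C[y]$. Let $\fs_p$ be the space of all germs of holomorphic vector fields at $p$ if $K_X$ is not torsion, and of the divergence-free germs otherwise. The next lemma is an infinitesimal variant of the jet interpolation in \cite{AFKKZ}.

\begin{lemma}\label{jets}
Let $\Lambda\subset X$ be finite and $p\notin\Lambda$. For every $k$, the space $j^k_p\fs_p$ is spanned by the jets of LNDs whose $k$-jets vanish on $\Lambda$.
\end{lemma}

\begin{proof}
First we show that $j^k_p\fn=j^k_p\fs_p$. If $K_X$ is not torsion, this follows from Corollary \ref{span}. Otherwise we may assume, by homogeneity, that $x,y$ are local coordinates centered at $p$ and that $\delta,\eta$ do not vanish there. The LNDs $x^j\delta$ and $y^j\eta$ have leading terms proportional to $x^j\p_y$ and $y^j\p_x$. These generate $W_{-1}\oplus\bigoplus S_j$, and the equality follows by induction on $k$.

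Now choose finitely many nonzero LNDs $\theta_i$, with kernels $\C[x_i]$, whose jets span $j^k_p\fn$. Conjugate them by an automorphism that fixes $p$ and puts $\Lambda$ in general position. The jets still span, and now $x_i(p)\notin x_i(\Lambda)$. Multiply $\theta_i$ by a polynomial in $x_i$ whose $k$-jet is $1$ at $x_i(p)$ and $0$ on $x_i(\Lambda)$.
\end{proof}

\begin{lemma}\label{gen}
For some conjugate $\xi'$ of $\xi$, the algebra $\Lie(\delta,\xi')$ is dense at some point.
\end{lemma}

\begin{proof}
It is equivalent to conjugate $\delta$ instead of $\xi$. Choose a point $q$ where $\xi$ and $\delta$ do not vanish, and where $d(\dv\xi)\neq0$ if $K_X$ is torsion. Let $\phi_t$ be the local flow of $\xi$.

The spaces $j^2_q(\phi_t^*\fs_{\phi_t(q)})$, for small $t$, together span all $2$-jets at $q$. This is clear if $K_X$ is not torsion. Otherwise their span contains the jets of $\zeta$ and $[\xi,\zeta]$ for all $\zeta\in\fs_q$. As $\zeta$ runs through the Hamiltonian germs, $\dv[\xi,\zeta]=-\zeta(\dv\xi)$ runs through all germs of functions. So $\fs_q+[\xi,\fs_q]$ contains every germ of a vector field.

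Hence there is a basis of the $2$-jets of the form $j^2_q(\phi_{t_i}^*\zeta_i)$, with $\zeta_i\in\fs_{q_i}$ and $q_i=\phi_{t_i}(q)$. After perturbing the $t_i$, the points $q_i$ are distinct and $\delta(q_i)\neq0$. The tuples of jets that give a basis in this way form a dense open subset of $\Pi=\prod j^2_{q_i}\fs_{q_i}$.

Near $q_i$ we can write $\delta=\p_1$, in volume preserving coordinates if $K_X$ is torsion. This shows that $[\fs_{q_i},\delta]=\fs_{q_i}$. By Lemma \ref{jets} with $k=3$, there are LNDs $\theta_1,\dots,\theta_r$ such that the jets of the fields $[\theta_l,\delta]$ span $\Pi$. The map $\C^r\to\Pi$ given by the jets of
\[
\tilde\delta=(\exp c_1\theta_1\circ\dots\circ\exp c_r\theta_r)_*\delta
\]
is then a submersion at $0$. So for some $c$ the jets $j^2_q(\phi_{t_i}^*\tilde\delta)$ form a basis. By \eqref{flow} they lie in $j^2_q\Lie(\xi,\tilde\delta)$.
\end{proof}

The next lemma takes the place of Lemma \ref{fib}(2) when only one generator is locally nilpotent.

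\begin{lemma}\label{proper}
Suppose that $\xi(y)\neq0$. Let $f\in\C[y]$ be monic of sufficiently large degree $M$, and put $\xi'=\exp(f\eta)_*\xi$. Then for every nonconstant $u\in\C[x]$ there is $j\geq1$ such that $A$ is finite over $\C[u,\xi'^ju]$.
\end{lemma}

\begin{proof}
We have $A\subset\C(y)[t]$ with $\eta=\p_t$. Write $x=\sum_{i\leq d}c_i(y)t^i$, where $d\geq1$ and $c_d\neq0$. The degree of a rational function of $y$ means the order of its pole at infinity. Choose an integer $\rho\geq1$ such that $\deg c_d+d\rho$ is positive and exceeds $\deg c_i+i\rho$ for all $i<d$. Give $t$ the degree $\rho$. Every nonzero element of $\C(y)[t]$ now has a leading form in $\C[y^{\pm1},t]$, and that of $x$ is proportional to $y^{\deg c_d}t^d$.

Write $\xi=\alpha\p_y+\beta\p_t$, where $\alpha\neq0$. Then
\[
\xi'=\alpha(y,t-f)\,\p_y+\big(\beta(y,t-f)+f'\alpha(y,t-f)\big)\,\p_t .
\]
For large $M$, the leading form of $\alpha(y,t-f)$ is $\alpha_0y^{\mu+mM}$, where $m=\deg_t\alpha$ and where $\alpha_0\neq0$ and $\mu$ do not depend on $M$. A similar formula holds for $\beta$, if $\beta\neq0$. The leading coefficient of $f'\alpha(y,t-f)$ is $M\alpha_0$, so for large $M$ no cancellation occurs. The coefficient of $\p_t$ thus has leading form $\gamma y^e$, with $\gamma\neq0$ and $e\geq\mu+(m+1)M-1$.

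The term with $\p_y$ raises degrees by at most $e-M<e-\rho$. Hence $\xi'-\gamma y^e\p_t$ raises degrees by less than $e-\rho$. We take $M$ so large that also $\deg c_d+de>0$. If $u$ has degree $l$ in $x$, it follows that the leading form of $u_1=\xi'^{\,dl}u$ is a nonzero multiple of $y^{l(\deg c_d+de)}$.

Let $|\cdot|$ be a valuation of $\C(X)$ over $\C$, written multiplicatively, with $|u|\leq1$ and $|u_1|\leq1$. Then $|x|\leq1$. Suppose that $|y|>1$, so that $|c(y)|=|y|^{\deg c}$ for rational functions $c$. If $|t|\geq|y|^\rho$, then $|x|=|c_dt^d|>1$. If $|t|<|y|^\rho$, then the leading form of $u_1$ dominates its other terms, and $|u_1|>1$. Both are impossible, so $|y|\leq1$.

Therefore $x$ and $y$ are integral over $\C[u,u_1]$, and Lemma \ref{fib}(2) finishes the proof.
\end{proof}

To exclude \'etale quotients we shall single out one point of $X$. Let $Z$ be the six-dimensional variety of $2$-jets of immersions $(\C,0)\to X$. The nonconstant trajectories of a nonzero field $\theta$ define a locally closed surface $\Gamma(\theta)\subset Z$, with one point over each point of $X$ where $\theta\neq0$.

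Fix $k\geq1$. For a finite set $\Lambda$, let $Z_\Lambda$ be the part of $Z$ over $X\setminus\Lambda$. Let $G_\Lambda$ be the group generated by the flows of the LNDs whose $(k+1)$-jets vanish on $\Lambda$. It does not change the $k$-jets of vector fields on $\Lambda$.

\begin{lemma}\label{kleiman}
The group $G_\Lambda$ is transitive on $Z_\Lambda$. Given countably many locally closed surfaces $\Gamma,\Gamma_1,\Gamma_2,\dots$ in $Z_\Lambda$, there is $h\in G_\Lambda$ such that $h\Gamma$ misses every $\Gamma_i$.
\end{lemma}

\begin{proof}
Any vector field $\alpha(z_1)\p_1+\beta(z_1)\p_2$ along the curve $z_2=0$ extends to the divergence-free field $\alpha\p_1+(\beta-\alpha'z_2)\p_2$. So by Lemma \ref{jets} all orbits of $G_\Lambda$ on the irreducible variety $Z_\Lambda$ are open, which gives transitivity.

The generating family of $G_\Lambda$ is closed under conjugation. The transversality theorem \cite[Theorem 1.15]{AFKKZ} therefore provides one family $h_c\in G_\Lambda$, $c\in\C^r$, with the following property. If $\Gamma,\Gamma'$ are locally closed and $\dim\Gamma+\dim\Gamma'<\dim Z_\Lambda$, then $h_c\Gamma\cap\Gamma'=\emptyset$ for $c$ in a dense Zariski open set. Since $2+2<6$, we conclude by Baire's theorem.
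\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{partner}}
We may replace $\xi$ by a conjugate at any time. By Lemma \ref{gen} we can assume that $\Lie(\delta,\xi)$ is dense on a nonempty Zariski open set. Pick a point $q$ of this set with $\xi(q)\neq\delta(q)$. Finitely many brackets span the $2$-jets at $q$. So for some $k\geq1$, density at $q$ persists under every change of $\xi$ that keeps $j^k_q\xi$. We use this $k$ to define the groups $G_\Lambda$.

Choose $p\neq q$ with $\delta(y)(p)\neq0$. After conjugating $\xi$ by an element of $G_{\{q\}}$, the surfaces $\Gamma(\xi)$ and $\Gamma(\delta)$ meet over $p$. Put $\Lambda=\{p,q\}$, and for $N\geq k+2$ let
\[
g_N=\exp\big((y-y(p))^N(y-y(q))^N\eta\big)\in G_\Lambda .
\]
By Lemma \ref{kleiman} we can conjugate $\xi$ by an element of $G_\Lambda$ so that, inside $Z_\Lambda$, the surface $\Gamma(\xi)$ misses all the $g_N^{-1}\Gamma(\delta)$. We have $\xi(y)\neq0$, because $\xi(p)=\delta(p)$. Finally, replace $\xi$ by $g_{N*}\xi$ with $N$ large. Now:
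\begin{enumerate}
\item[(a)] $\Lie(\delta,\xi)$ is dense at $q$;
\item[(b)] $\Gamma(\xi)$ and $\Gamma(\delta)$ meet over $p$ and over no other point;
\item[(c)] for each nonconstant $u\in\C[x]$, the ring $A$ is finite over $\C[u,\xi^ju]$ for some $j\geq1$.
\end{enumerate}

On an irreducible curve invariant under $\delta$ and $\xi$, the function $x$ would be constant and all $\xi^jx$, $j\geq1$, would vanish. By (c) there is no such curve. In particular, $\delta$ and $\xi$ have finitely many common zeros. If there are any, multiple transitivity gives a conjugate of $\delta$ that vanishes at none of them, and we add it as a third generator. The Lie algebra $L$ generated by these two or three fields is transitive.

By (a) and Corollary \ref{kernel}, the ring $R(L)$ contains a nonconstant $u\in\C[x]$, and hence all $\xi^ju$. By (c) and Proposition \ref{descent}, $L=\pi^*\VFA(Y)$ with $\pi$ finite \'etale. Since $\xi$ and $\delta$ are lifts, the points over which $\Gamma(\xi)$ meets $\Gamma(\delta)$ form a union of fibers of $\pi$. By (b), $\deg\pi=1$. \qed

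\section{A surface that needs three locally nilpotent generators}

\begin{theorem}\label{three}
There is a smooth flexible affine surface $X$, with $K_X$ not torsion, on which any two LNDs have a common zero. Thus $\VFA(X)$ is generated by three LNDs but not by two.
\end{theorem}

Start from $\PP^1\times\PP^1$ with affine coordinates $(x,s)$, the curves
\[
C_0=\{x=\infty\},\qquad C_1=\{s=\infty\},\qquad C_2=\{x=0\},
\]
and a constant $c$. Blow up the origin to get $C_4$, and then the point $s/x=c$ of $C_4$ to get $C_6$. Blow up $C_2\cap C_4$ and $C_4\cap C_6$ to get $C_3$ and $C_5$. Finally blow up the point $s^2/x=1$ of $C_3$ and the point $(s-cx)^2/x^3=1$ of $C_5$. The curves $C_0,\dots,C_6$ now form a chain with self-intersections
\begin{align}\label{chain}
(0,0,-2,-2,-4,-2,-2).
\end{align}
This chain meets every curve and $(C_0+C_1)^2>0$, so it supports an ample divisor. Let $X$ be its complement, and let $F_1,F_2\subset X$ be the affine parts of the last two exceptional curves. The divisor of $x$ on $X$ is $2F_1+2F_2$, and its complement is $\C^*\times\C$. Hence
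\[
\Pic X=(\Z F_1\oplus\Z F_2)/(2F_1+2F_2)\cong\Z\oplus\Z/2 .
\]

We compute on the \'etale double cover $\tilde X$ given by $u^2=x$, and we put $z=s/u$. Reading off the blowups, $\tilde X$ consists of $\C^*_u\times\C_z$ and four lines. They are given by $u=0$ in the charts $(u,\tau)$ defined by
\begin{align}\label{charts}
z=\pm1+\tau u\quad(\text{over }F_1),\qquad z=cu\pm u^2+\tau u^3\quad(\text{over }F_2).
\end{align}
The function $\tau$ of the first two charts induces a coordinate on $F_1$. Replacing $s$ by $s-\lambda x$ changes $c$ to $c-\lambda$ and this coordinate to $\tau-\lambda$. In particular, $X$ does not depend on $c$.

\begin{lemma}\label{zeros}
$K_X$ is not torsion. Every LND with kernel $\C[x]$ vanishes on $F_1$, and $x^2\p_s$ is such an LND with no other zeros.
\end{lemma}

\begin{proof}
By \eqref{charts}, the divisor of $dx\wedge ds$ is $3F_1+5F_2$, which is not torsion. The field $\p_s$ equals $u^{-2}\p_\tau$ over $F_1$ and $u^{-4}\p_\tau$ over $F_2$. So the LNDs that kill $x$ form the space $\C[x]\,x^2\p_s$, and the remaining assertions follow.
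\end{proof}

We use the following facts about a smooth affine surface completed by a chain of rational curves of type $(0,0,w_2,\dots,w_r)$ with all $w_i\leq-2$ \cite{DG, Du, FKZ, BD}. The sequence $(w_2,\dots,w_r)$ is an invariant of the surface up to reversal. Every $\mathbb A^1$-fibration over $\C$ extends to a $\PP^1$-fibration on a completion of this type, in which the first curve is the fiber at infinity and the second is a section.

\begin{lemma}\label{all}
For every $\mathbb A^1$-fibration $y:X\to\C$, the pair $(X,y)$ is isomorphic to $(X,x)$ after an affine change of $y$.
\end{lemma}

\begin{proof}
Extend $y$ to a completion with boundary of type \eqref{chain}, and denote its components by $C_i$ again. The curves $C_2,\dots,C_6$ lie in one fiber. Since $X$ is affine, this is the only degenerate fiber, and its other components are leaves attached to the chain. Since $\Pic X\cong\Z\oplus\Z/2$, there are two leaves, and their multiplicities have greatest common divisor $2$.

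Let $\mu_i$ be the multiplicity of $C_i$ in the fiber, so that $\mu_2=1$, and put $\mu_1=\mu_7=0$. Let $\ell_i$ be the total multiplicity of the leaves at $C_i$. Intersecting the fiber with its components gives
\[
\mu_{i-1}+\mu_{i+1}+\ell_i=-C_i^2\,\mu_i\qquad(2\leq i\leq6),
\]
and shows that the multiplicity of a leaf at $C_i$ divides $\mu_i$. So $\ell_i=0$ whenever $\mu_i$ is odd. We obtain in turn
\[
\mu_3=2,\quad \mu_4=3-\ell_3,\quad \mu_5=4\mu_4-2,\quad \mu_6=2\mu_5-\mu_4-\ell_5,\quad \mu_5=2\mu_6,
\]
where $\mu_4$ and $\mu_6$ are odd.

If $\ell_3=0$, then $\mu_5=10$ and $\ell_5=12$. Both leaves then meet $C_5$, with multiplicities $10$ and $2$. Contracting the first turns $C_5$ into a $(-1)$-curve meeting three other components, which cannot happen in a fiber of a $\PP^1$-fibration.

Hence $\ell_3=\ell_5=\mu_5=2$, and the leaves are $(-1)$-curves at $C_3$ and $C_5$. Contracting the leaves and then $C_3,C_5,C_6,C_4$ reverses our construction. Rescaling the two coordinates normalizes the last two centers.
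\end{proof}

For such a fibration $y$, let $F_1',F_2'$ be the curves that correspond to $F_1,F_2$.

\begin{lemma}\label{meet}
Suppose that $\C[y]\neq\C[x]$. There is an integer $\nu\geq1$ such that the finite map $(x,y)$ has degree $24\nu$, the function $y$ has degrees $10\nu,2\nu$ on $F_1,F_2$, and $x$ has degrees $10\nu,2\nu$ on $F_1',F_2'$. Moreover, $F_1\cap F_1'\neq\emptyset$.
\end{lemma}

\begin{proof}
In the original completion, write the divisor of $y-\gamma$, for general $\gamma$, as $D-\sum n_iC_i$, where $D$ is the closure of the fiber. Since $(x,y)$ is finite, $D$ meets the boundary only on $C_0$. Intersecting with $C_6,\dots,C_2$ gives
\[
(n_6,n_5,n_4,n_3,n_2,n_1)=\nu\,(1,2,3,10,17,24).
\]
The degrees of $y$ on a general fiber of $x$, on $F_1$ and on $F_2$ are $n_1$, $n_3$ and $n_5$. The first of these is the degree of $(x,y)$. By Lemma \ref{all} we may exchange the roles of $x$ and $y$.

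Now count the zeros of $y$ on $F_1$ and of $x$ on $F_2'$. With intersection numbers taken inside $X$,
\[
10\nu=2F_1\cdot F_1'+2F_1\cdot F_2',\qquad 2\nu=2F_1\cdot F_2'+2F_2\cdot F_2'.
\]
Hence $F_1\cdot F_1'\geq4\nu>0$.
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{three}}
By Lemmas \ref{zeros}, \ref{all} and \ref{meet}, any two LNDs on $X$, equivalent or not, have a common zero. It remains to prove flexibility. By Lemmas \ref{trans} and \ref{zeros}, it is enough to find, for each point of $F_1$, an LND that does not vanish there. After a change of $c$ we may assume that the point is $\tau=0$.

On $\tilde X$ put
\[
v=\frac{z^2-1}{u},\qquad w=\frac1v,\qquad \zeta=v^2z+cv,\qquad h=v(\zeta^2-1).
\]
By \eqref{charts}, $v$ and $h$ are regular away from the lines over $F_2$. Along those lines $w=-u+O(u^3)$ and $\zeta=(z+cw)/w^2=\pm1+O(u)$, so $h$ is regular there too. Conversely,
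\begin{align}\label{inverse}
w=\frac{\zeta^2-1}{h},\qquad z=w^2\zeta-cw,\qquad u=w(z^2-1).
\end{align}
So $\C(\tilde X)=\C(h,\zeta)$, and a general fiber of $h$ is irreducible and birationally parametrized by $\zeta$.

This parametrization is defined for all $\zeta\in\C$. We only need to check the values where $u=0$. If $w\neq0$, then $z=\pm1$, and $\tau=1/(w(z\pm1))$ is finite in a chart over $F_1$. Near $w=0$, the formulas \eqref{inverse} give $z=cu\pm u^2+O(u^3)$, so $\tau$ is finite in a chart over $F_2$. Thus the general fiber of $h$ is a line.

The involution $(u,z)\mapsto(-u,-z)$ changes the sign of $h$, so $y=h^2$ is an $\mathbb A^1$-fibration on $X$. It vanishes on the curve $Q$ obtained by closing $\{s^2=x\neq0\}$, which passes through the point $\tau=0$ of $F_1$. The degree of $x$ on $Q$ is $2$, so $Q\neq F_1'$ by Lemma \ref{meet}. Distinct fiber components are disjoint, so $Q\cap F_1'=\emptyset$. By Lemmas \ref{zeros} and \ref{all}, some LND with kernel $\C[y]$ vanishes only on $F_1'$, and hence not at our point.

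So $X$ is flexible, and Corollary \ref{count} provides three locally nilpotent generators. \qed

\begin{thebibliography}{AFKKZ}

\bibitem[AL]{AL} E.~Anders\'en, L.~Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem[A1]{A1} R.~B.~Andrist, \emph{The density property for Gizatullin surfaces with reduced degenerate fibre}, arXiv:1701.03373.

\bibitem[A2]{A2} R.~B.~Andrist, \emph{Integrable generators of Lie algebras of vector fields on $\C^n$}, arXiv:1808.06905.

\bibitem[A3]{A3} R.~B.~Andrist, \emph{On complete generators of certain Lie algebras on Danielewski surfaces}, arXiv:2406.14702.

\bibitem[AA]{AA} R.~B.~Andrist, I.~Arzhantsev, \emph{Infinite transitivity and polynomial vector fields}, arXiv:2605.20480.

\bibitem[AKP]{AKP} R.~B.~Andrist, F.~Kutzschebauch, P.-M.~Poloni, \emph{The density property for Gizatullin surfaces of type $[[0,0,-r_2,-r_3]]$}, arXiv:1510.08771.

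\bibitem[AFKKZ]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[Be]{Be} I.~Beldiev, \emph{The Lie algebra of polynomial vector fields on the affine space is $2$-generated}, arXiv:2512.00604.

\bibitem[BD]{BD} J.~Blanc, A.~Dubouloz, \emph{Automorphisms of $\mathbb A^1$-fibered affine surfaces}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5887--5924.

\bibitem[DG]{DG} V.~I.~Danilov, M.~H.~Gizatullin, \emph{Automorphisms of affine surfaces I, II}, Math. USSR Izv. \textbf{9} (1975), 493--534; \textbf{11} (1977), 51--98.

\bibitem[Do]{Do} F.~Donzelli, \emph{Algebraic density property of Danilov-Gizatullin surfaces}, arXiv:1009.4209.

\bibitem[Du]{Du} A.~Dubouloz, \emph{Completions of normal affine surfaces with a trivial Makar-Limanov invariant}, Michigan Math. J. \textbf{52} (2004), 289--308.

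\bibitem[FKZ]{FKZ} H.~Flenner, S.~Kaliman, M.~Zaidenberg, \emph{Birational transformations of weighted graphs}, Affine algebraic geometry, Osaka Univ. Press, 2007, 107--147.

\bibitem[Fo]{Fo} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[Fr]{Fr} G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Springer, 2017.

\bibitem[JC]{JC} Y.~Jiang, X.~Chen, \emph{Algebraic vector fields of connected semi-simple matrix groups are $3$-generated}, arXiv:2610.41201.

\bibitem[KK]{KK} S.~Kaliman, F.~Kutzschebauch, \emph{Criteria for the density property of complex manifolds}, Invent. Math. \textbf{172} (2008), 71--87.

\bibitem[Mi]{Mi} M.~Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem[Pa]{Pa} R.~S.~Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

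\bibitem[Po]{Po} G.~A.~Pogudin, \emph{Wronskian of derivations}, Moscow Univ. Math. Bull. \textbf{66} (2011), 47--49.

\bibitem[R1]{R1} Yu.~P.~Razmyslov, \emph{Simple Lie algebras in varieties generated by Lie algebras of Cartan type}, Math. USSR Izv. \textbf{31} (1988), 541--573.

\bibitem[R2]{R2} Yu.~P.~Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monographs 138, Amer. Math. Soc., 1994.

\bibitem[SS]{SS} I.~M.~Singer, S.~Sternberg, \emph{The infinite groups of Lie and Cartan I}, J. Analyse Math. \textbf{15} (1965), 1--114.

\bibitem[V]{V} D.~Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

\end{thebibliography}
\end{document}
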